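\documentclass[final,1p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{Mthm}{Theorem}
\newtheorem*{Dai}{Dai's theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\begin{frontmatter}

\title{On the rigidity of local diffeomorphisms with expanding periodic orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a $\mathrm{C}^1$ local diffeomorphism of a closed manifold which is nonuniformly expanding on its periodic points. Dai proved that $f$ is uniformly expanding on their closure, and on the whole manifold if they are dense in the nonwandering set. We replace the density assumption by a necessary and sufficient condition on the manifold alone: provided that $f$ has a periodic point, it is expanding exactly when the manifold is homotopy equivalent to an infranilmanifold. If the fundamental group is virtually abelian, the closure of the periodic points is a completely invariant topological manifold. We also show that Dai's hypothesis cannot be relaxed to a uniform positive lower bound on the periodic Lyapunov exponents. There are $\mathrm{C}^1$ counterexamples in every dimension $n\ge2$ and $\mathrm{C}^\infty$ counterexamples in every dimension $n\ge3$.
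\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec1}

Throughout, $M^n$ is a closed connected Riemannian manifold of dimension $n\ge1$, and
\[
f\colon M^n\to M^n
\]
is a $\mathrm{C}^1$ local diffeomorphism. Thus $f$ is a covering map, and we denote its number of sheets by $d$. We write $\Per(f)$ for the set of periodic points and $\Lambda(f)$ for its closure.

\subsection{Motivation}

A well-known criterion that deduces uniform expansion from information about periodic orbits is Ma\~n\'e's theorem in dimension one \cite{Man}. In higher dimensions, Alves, Ara\'ujo and Saussol \cite{AAS} and Cao \cite{Cao} obtained uniform expansion from asymptotic expansion on a set of total probability. Periodic orbits are a much smaller family, and they need not detect all invariant measures. Castro, Oliveira and Pinheiro \cite{COP} dealt with this by assuming that $f$ is of class $\mathrm{C}^2$ and is topologically conjugate to an expanding map, or has a closing property. Dai \cite{Dai} removed these assumptions for the set $\Lambda(f)$. To pass from $\Lambda(f)$ to $M^n$, he assumes that $\Per(f)$ is dense in the nonwandering set $\Omega(f)$.

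Two questions remain. The first is what can replace this density assumption, which is hard to check. It cannot simply be deleted: a diffeomorphism of $S^2$ may have repelling poles and advance the longitude by an irrational multiple of $\pi$.

The second question is whether it suffices to bound the Lyapunov exponents of the periodic orbits away from zero. Dai's hypothesis is stronger than this. He motivates it by an example of a linear cocycle, and he treats the weaker hypothesis in the presence of a dominated splitting \cite[Theorem~2]{Dai}.

\subsection{Basic concepts}

For an invertible linear map $A$, let $\|A\|_{\co}=\|A^{-1}\|^{-1}$. We say that $f$ is \emph{uniformly expanding} on a forward invariant set $\Lambda$ if there are $C,\lambda>0$ with $\|D_xf^k\|_{\co}\ge Ce^{k\lambda}$ for all $x\in\Lambda$ and $k\ge1$. If $\Lambda=M^n$, we call $f$ \emph{expanding}. The smallest Lyapunov exponent of a periodic point $p$ is
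\[
\lambda_{\min}(p,f)=\lim_{k\to\infty}\frac1k\log\|D_pf^k\|_{\co}.
\]
For an ergodic measure $\mu$, the almost sure value of the same limit is written $\lambda_{\min}(\mu,f)$.

\begin{definition}
The map $f$ is \emph{nonuniformly expanding on $\Per(f)$} if there is $\lambda>0$ such that
\begin{equation}\label{NUE}
\frac1\tau\sum_{i=0}^{\tau-1}\log\|D_{f^i(p)}f\|_{\co}\ge\lambda\qquad\text{whenever }f^\tau(p)=p.
\end{equation}
\end{definition}

Condition \eqref{NUE} implies
\begin{equation}\label{LE}
\inf_{p\in\Per(f)}\lambda_{\min}(p,f)>0,
\end{equation}
and the two conditions agree when $n=1$. Our starting point is \cite[Theorem~1 (1), (3)]{Dai}.

\begin{Dai}
If $f$ is nonuniformly expanding on $\Per(f)$, then it is uniformly expanding on $\Lambda(f)$. If moreover $\Per(f)$ is dense in $\Omega(f)$, then $f$ is expanding.
\end{Dai}

\subsection{Main results and outlines}

The first question has the following answer.

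\begin{Mthm}\label{thm1}
Let $f\colon M^n\to M^n$ be a $\mathrm{C}^1$ local diffeomorphism which is nonuniformly expanding on $\Per(f)\ne\varnothing$. Then $f$ is expanding if and only if $M^n$ is homotopy equivalent to an infranilmanifold.
\end{Mthm}

The ``only if'' part is the theorem of Shub, Franks and Gromov \cite{Shub,Fr,Gr} that every expanding map is topologically conjugate to an infranil-endomorphism. The new part says that Dai's density assumption is automatic on every manifold that carries some expanding map, for instance on $\T^n$. Nothing is assumed about transitivity, shadowing, or the homotopy class of $f$. A periodic point is needed, as irrational translations show.

On many other manifolds the set $\Lambda(f)$ is still rigid.

\begin{Mthm}\label{thm2}
Let $f\colon M^n\to M^n$ be a $\mathrm{C}^1$ local diffeomorphism which is nonuniformly expanding on $\Per(f)\ne\varnothing$. Suppose that $\pi_1(M^n)$ has an abelian subgroup of finite index. Then the following hold.
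\begin{description}
\item[(1)] $f^{-1}(\Lambda(f))=\Lambda(f)$.
\item[(2)] $\Lambda(f)$ is a closed topological manifold of some dimension $r$, and each of its components is finitely covered by $\T^r$. It is a finite set if and only if $d=1$.
\item[(3)] If $\Omega(f)=M^n$, in particular if $f$ preserves a volume, then $f$ is expanding.
\end{description}
\end{Mthm}

The product of an expanding map of $\T^r$ with the sphere diffeomorphism above is an example in which $\Lambda(f)$ consists of two tori. For circles and surfaces we give a complete list in Theorem~\ref{thm4}.

The second question has a negative answer.

\begin{Mthm}\label{thm3}
Condition \eqref{NUE} cannot be replaced by \eqref{LE} in Dai's theorem.
\begin{description}
\item[(1)] For every $n\ge2$ there is a $\mathrm{C}^1$ local diffeomorphism $f$ of $\T^n$ with the following properties. It is conjugate to $x\mapsto2x$ by a homeomorphism which, together with its inverse, is H\"older with every exponent less than $1$. It satisfies
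\[
D_pf^\tau=2^\tau I\qquad\text{whenever }f^\tau(p)=p.
\]
It has an ergodic measure $\mu$ with $\lambda_{\min}(\mu,f)<0$.
\item[(2)] For every $n\ge3$ there is a $\mathrm{C}^\infty$ local diffeomorphism $f$ of $\T^{n-2}\times S^2$ such that $\lambda_{\min}(p,f)\ge\log2$ for all $p\in\Per(f)$, while $\Lambda(f)$ contains an invariant circle carrying an ergodic measure $\mu$ with $\lambda_{\min}(\mu,f)<0$.
\end{description}
\end{Mthm}

In (1) the periodic points are dense, so both assertions of Dai's theorem fail under \eqref{LE}, and so does Theorem~\ref{thm1}. Thus in class $\mathrm{C}^1$, condition \eqref{LE} is sufficient exactly in dimension one. By Kalinin's periodic approximation theorem \cite{Kal}, no map as in (1) has a H\"older derivative.

Two cases are not settled here. We do not know whether \eqref{LE} suffices for surface maps of class $\mathrm{C}^{1+\alpha}$ or smoother. Nor do we know whether Theorem~\ref{thm2}, with infranilmanifolds allowed as components, holds for all fundamental groups.

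Theorems~\ref{thm1} and~\ref{thm2} are proved by counting. Once orientations are fixed, all periodic points have the same fixed point index, so Lefschetz numbers count them exactly. Dai's theorem bounds this count by a multiple of $d^k$, which forces the relevant linear part of $f$ to be expanding. A closing argument then shows that $\Lambda(f)$ covers the linear model. Counting points of constant index is the method used by Franks \cite{Fr} and Manning \cite{Mann} for Anosov diffeomorphisms. We carry this out in Sections~\ref{sec2}--\ref{sec4}.

Theorem~\ref{thm3}(1) is proved in Section~\ref{sec5} by successive conjugations, in the manner of Anosov and Katok \cite{AK}. The closest earlier result is Bochi's continuous linear cocycle over the doubling map with a Lyapunov exponent that is not approximated by periodic ones \cite{Bo}. Here the cocycle has to be the derivative of its own base map.

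Theorem~\ref{thm3}(2) is proved in Section~\ref{sec6}. It draws on two known mechanisms: the internal tangencies of Cao, Luzzatto and Rios \cite{CLR} (see also Gogolev \cite{Go}), and the exposed pieces of dynamics studied by D\'\i az, Gelfert and Rams \cite{DGR}. Those examples have periodic saddles, whereas all our periodic points are sources.

\section{Closing property and a covering lemma}\label{sec2}

In Sections~\ref{sec2}--\ref{sec4} we assume that $f$ is uniformly expanding on $\Lambda=\Lambda(f)\neq\varnothing$. By Dai's theorem this follows from the hypotheses of Theorems~\ref{thm1} and~\ref{thm2}, and it is the only consequence of \eqref{NUE} that we use. It passes to iterates, because $\Lambda(f^m)=\Lambda(f)$.

\subsection{Inverse branches}

After changing to an adapted metric, we find $\theta\in(0,1)$ and $\delta_0>0$, smaller than the injectivity radius, with two properties. First,
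\begin{equation}\label{exp}
\dist(f(x),f(y))\ge\theta^{-1}\dist(x,y)\qquad\text{if }x\in\Lambda,\ \dist(x,y)\le\delta_0.
\end{equation}
Second, for $x\in\Lambda$ and $k\ge1$, the inverse branch of $f^k$ that sends $f^k(x)$ to $x$ is $\theta^k$-Lipschitz on the closed ball $\bar B(f^k(x),\delta_0)$.

\begin{lemma}\label{lem2.1}
The following hold.
\begin{description}
\item[(a)] Let $0<\varepsilon\le\delta_0$, $x\in\Lambda$ and $\dist(f^k(x),x)\le(1-\theta)\varepsilon$. Then there is $p\in\Fix(f^k)$ with $\dist(f^i(p),f^i(x))\le\varepsilon$ for $0\le i\le k$.
\item[(b)] There is $C>0$ such that $\#\Fix(f^k)\le Cd^k$ for all $k\ge1$.
\item[(c)] If $M^n$ is oriented and $f$ preserves orientation, then every fixed point of $f^k$ has index $(-1)^n$. In particular $\#\Fix(f^k)=|L(f^k)|$, where $L$ denotes the Lefschetz number.
\end{description}
\end{lemma}

\begin{proof}
(a) The inverse branch along the orbit of $x$ contracts $\bar B(f^k(x),\varepsilon)$ into itself. Take for $p$ its fixed point.

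(b) Cover $M^n$ by $C$ balls of radius $\delta_0/2$. On each such ball $B$ there are $d^k$ inverse branches of $f^k$. A point $p\in B\cap\Fix(f^k)$ is fixed by one of them. That branch is a contraction on $\bar B(p,\delta_0)\supseteq B$, so it fixes no other point of $B$.

(c) All eigenvalues of $D_pf^k$ lie outside the closed unit disc. Hence $\det(I-D_pf^k)$ has the sign of $(-1)^n\det D_pf^k$.
\end{proof}

\subsection{From periodic fibres to all fibres}

\begin{lemma}\label{lem2.2}
Let $E\colon X\to X$ be a continuous, positively expansive map of a compact metric space, with dense periodic points. Let $h\colon M^n\to X$ be continuous with $h\circ f=E\circ h$. Assume that
\begin{description}
\item[(a)] $h$ is injective on $f^{-1}(x)$ for every $x\in M^n$;
\item[(b)] there is $c\ge1$ such that $\#\bigl(h^{-1}(\xi)\cap\Fix(f^k)\bigr)=c$ for all $k\ge1$ and $\xi\in\Fix(E^k)$.
\end{description}
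Then $h\colon\Lambda\to X$ is a $c$-sheeted covering, and $f^{-1}(\Lambda)=\Lambda$.
\end{lemma}

\begin{proof}
Put $\Lambda_\xi=\Lambda\cap h^{-1}(\xi)$. By (a), $f$ is injective on each $\Lambda_\xi$. By compactness there is $\delta\in(0,\delta_0]$ such that $\dist(f(x),f(y))\ge\delta$ whenever $x,y$ belong to the same $\Lambda_\xi$ and $\dist(x,y)\ge\delta_0$. Together with \eqref{exp}, this gives
\begin{equation}\label{sep}
x,y\in\Lambda_\xi,\ x\ne y\quad\Longrightarrow\quad\dist(f^j(x),f^j(y))\ge\delta\ \text{ for all large }j.
\end{equation}

Suppose that some $\Lambda_\xi$ contains distinct points $x_0,\dots,x_c$. Choose $\varepsilon<\delta/2$ so small that points at distance at most $2\varepsilon$ have $h$-images closer than the expansivity constant of $E$. Since $\Lambda^{c+1}$ is compact, there are an arbitrarily large $j$ and some $k\ge1$ with
\[
\dist(f^{j+k}(x_i),f^j(x_i))\le(1-\theta)\varepsilon\qquad(0\le i\le c).
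\]
Lemma~\ref{lem2.1}(a) yields points $p_0,\dots,p_c\in\Fix(f^k)$ that shadow these orbit segments. They are distinct by \eqref{sep}. The $c+1$ segments have the same image under $h$. If $\varepsilon$ is small enough, uniform continuity of $h$ therefore keeps the $E$-orbits of the points $h(p_i)$ within the expansivity constant of one another for $k$ steps, and so forever. Hence $h(p_0)=\dots=h(p_c)$, contrary to (b). Thus $\#\Lambda_\xi\le c$ for every $\xi$.

Over a periodic point $\xi$ there are $c$ periodic points, and they are pairwise $\delta$-separated by \eqref{sep}. Such $\xi$ are dense and $\Lambda$ is compact. Therefore every $\Lambda_\xi$ consists of exactly $c$ pairwise $\delta$-separated points.

For $\xi'$ near $\xi$, the set $\Lambda_{\xi'}$ lies in the $\delta/3$-neighbourhood of $\Lambda_\xi$. It then has exactly one point in each of the $c$ balls that form this neighbourhood. These points depend continuously on $\xi'$ by compactness, so $h|_\Lambda$ is a covering.

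Finally, the injection $f\colon\Lambda_\xi\to\Lambda_{E(\xi)}$ is a bijection. If $f(y)\in\Lambda$, there is thus $y'\in\Lambda_{h(y)}$ with $f(y')=f(y)$. By (a), $y=y'\in\Lambda$.
\end{proof}

\section{The linear part of a local diffeomorphism}\label{sec3}

\subsection{Finite covers}\label{sec3.1}

Suppose that $f$ fixes a point $p$. Let $\Gamma=\pi_1(M^n,p)$ and $\phi=f_*$. The endomorphism $\phi$ is injective, and its image has index $d$. The lift $F$ of $f$ to the universal cover $\widetilde M$ that fixes the base point is a diffeomorphism, and $F\gamma=\phi(\gamma)F$ for $\gamma\in\Gamma$.

Call a normal subgroup $\Gamma'$ of finite index \emph{admissible} if $\phi^{-1}(\Gamma')=\Gamma'$. In that case $f$ lifts to a map $f'$, with a fixed point, of the corresponding cover $\pi\colon M'\to M^n$. Since $\phi$ permutes $\Gamma/\Gamma'$, the map $f'$ sends fibres of $\pi$ bijectively onto fibres. Consequently
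\begin{equation}\label{lift}
\Lambda(f')=\pi^{-1}(\Lambda(f)),
\end{equation}
and $f'$ is uniformly expanding on this set.

\begin{lemma}\label{lem3.1}
Let $S\subseteq\Gamma$ have finite index. There is an admissible subgroup which is isomorphic to a subgroup of $S$ and whose cover is orientable.
\end{lemma}

\begin{proof}
Shrinking $S$, we may assume that it lies in the kernel of the orientation character $w$. Let $\Gamma_1$ be the intersection of all subgroups of index at most $[\Gamma:S]$. It is normal and of finite index, since $\Gamma$ is finitely generated. Taking preimages under $\phi$ does not increase the index, so $\phi(\Gamma_1)\subseteq\Gamma_1$.

The increasing sequence $\phi^{-i}(\Gamma_1)$ stabilizes at an admissible subgroup $\Gamma'$, and a power of $\phi$ embeds $\Gamma'$ in $S$. As $f$ is a local diffeomorphism, $w\circ\phi=w$. Hence $w$ is trivial on $\Gamma'$.
\end{proof}

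\subsection{The semiconjugacy}

The next lemma is the construction of Franks \cite{Fr}. We include the short proof.

\begin{lemma}\label{lem3.2}
Let $Q$ be a lattice in a simply connected nilpotent Lie group $N$. Let $\alpha$ be an automorphism of $N$ with $\alpha(Q)\subseteq Q$, whose differential has all eigenvalues of modulus greater than $1$. Let $E$ be the induced expanding map of $X=Q\backslash N$. Suppose that $q\colon\Gamma\to Q$ is an epimorphism with $q\phi=\alpha q$ and $\ker q\subseteq\phi(\Gamma)$. Then there is a continuous map $\tilde h\colon\widetilde M\to N$ with
\[
\tilde h(\gamma x)=q(\gamma)\tilde h(x),\qquad \tilde h\circ F=\alpha\circ\tilde h.
\]
The induced map $h\colon M^n\to X$ is injective on each set $f^{-1}(x)$.
\end{lemma}

\begin{proof}
Give $N$ a left invariant metric for which $\alpha^{-1}$ is a contraction. Continuous $q$-equivariant maps $\widetilde M\to N$ exist because $N$ is contractible, and they form a complete space for the uniform distance. The map $u\mapsto\alpha^{-1}\circ u\circ F$ contracts this space. Let $\tilde h$ be its fixed point.

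Suppose that $f(x)=f(y)$ and $h(x)=h(y)$. Since $q$ is onto, there are lifts with $\tilde h(\tilde x)=\tilde h(\tilde y)$. Write $F(\tilde y)=\gamma F(\tilde x)$. Applying $\tilde h$ gives $q(\gamma)=1$, so $\gamma=\phi(\gamma')$ for some $\gamma'$. Then $\tilde y=\gamma'\tilde x$, and $x=y$.
\end{proof}

\subsection{Two algebraic lemmas}

\begin{lemma}\label{lem3.3}
Let $A$ be an invertible matrix whose characteristic polynomial has integer coefficients, and let $\ell_k$ be integers. Suppose that
\[
0<|\ell_k\det(I-A^k)|\le C|\det A|^k\qquad\text{for all }k\ge1.
\]
Then all eigenvalues of $A$ have modulus greater than $1$, and $(\ell_k)$ is bounded.
\end{lemma}

\begin{proof}
No eigenvalue is a root of unity. So the powers of each eigenvalue of modulus $1$ are equidistributed on the circle. Hence there are $\varepsilon>0$ and infinitely many $k$ such that $|1-\nu^k|\ge\varepsilon$ for all these eigenvalues $\nu$ at once. Along these $k$, the number $|\det(I-A^k)|$ is at least a constant times $\prod_{|\nu|>1}|\nu|^k$. It follows that $\prod_{|\nu|>1}|\nu|\le|\det A|$, so no eigenvalue lies in the open unit disc.

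An eigenvalue $\nu$ with $|\nu|=1$ would be an algebraic unit, as $\nu^{-1}=\bar\nu$. Its conjugates have modulus at least $1$ and product $\pm1$, so they all have modulus $1$. By Kronecker's theorem $\nu$ would be a root of unity, which is excluded.

Thus $|\det(I-A^k)|/|\det A|^k\to1$, and $(\ell_k)$ is bounded.
\end{proof}

The finiteness assertion in the next lemma is due to Qin, Su and Wang \cite{QSW} in rank one and to Qin and Su \cite{QS} in general. We need the unipotence assertion as well, and give a direct proof. It uses Roquette's theorem that a finitely generated integral domain has a finitely generated group of units \cite[Chapter~2, \S7]{Lang}. The same then holds for a finitely generated reduced commutative ring, which embeds in a finite product of such domains.

\begin{lemma}\label{lem3.4}
Let $A$ be an injective endomorphism of $Q=\Z^r$, none of whose eigenvalues is an algebraic unit. Let $V$ be a finitely generated $\Z[Q]$-module, with action $\rho$. Let $T$ be an automorphism of the group $V$ such that $T\rho(a)T^{-1}=\rho(Aa)$ for all $a\in Q$. Then there is a subgroup $Q'$ of finite index, with $\{a\in Q:Aa\in Q'\}=Q'$, which acts unipotently on $V$. In particular $V$ is a finitely generated abelian group.
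\end{lemma}

\begin{proof}
The groups $Q_j=T^{-j}\rho(Q)T^j$ increase with $j$. Their union $Q_\infty$ is abelian and is normalized by $T$. The ring $R$ generated by $Q_\infty$ is commutative and lies in $\operatorname{End}_{\Z[Q]}(V)$. The latter is a finitely generated module over the Noetherian ring $\Z[Q]$, so $R$ is a finitely generated ring.

By Roquette's theorem, the image $U$ of $Q_\infty$ in $R/\operatorname{Nil}(R)$ is a finitely generated group. Conjugation by $T$ induces an automorphism $\beta$ of $U$. The group $U$ is the image of some $Q_j$. Applying $\beta^j$, we see that it is also the image of $Q_0=\rho(Q)$.

We have obtained an epimorphism $Q\to U$ that carries $A$ to $\beta$. The eigenvalues of $\beta$ on $U\otimes\mathbb Q$ are therefore eigenvalues of $A$. They are also algebraic units, since $\beta$ is an automorphism. Hence $U$ is finite.

Let $Q'$ be the kernel of $Q\to U$. Since $\beta$ is injective, $Aa\in Q'$ if and only if $a\in Q'$. For $a\in Q'$, the element $\rho(a)-1$ is nilpotent. So a power of the augmentation ideal of $\Z[Q']$ annihilates $V$, which gives the last assertion.
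\end{proof}

\section{Proof of Theorems~\ref{thm1} and~\ref{thm2} and local diffeomorphisms of surfaces}\label{sec4}

By \eqref{lift}, the assertions about $\Lambda$ in Theorems~\ref{thm1} and~\ref{thm2} descend from admissible covers. They also pass from an iterate of $f$ to $f$. Using Lemma~\ref{lem3.1}, we may therefore assume that $f$ has a fixed point, that $M^n$ is oriented, and that $f$ preserves orientation. We may also assume that $\Gamma$ is torsion-free nilpotent in Theorem~\ref{thm1} and free abelian in Theorem~\ref{thm2}. Lemma~\ref{lem2.1} then gives
\begin{equation}\label{count}
1\le\#\Fix(f^k)=|L(f^k)|\le Cd^k\qquad(k\ge1).
\end{equation}

\subsection{Proof of Theorem~\ref{thm1}}

We have to prove the ``if'' part. By Malcev's theory \cite[Chapter~II]{Rag}, $\Gamma$ is a lattice in a simply connected nilpotent Lie group $N$, and $\phi$ extends to an automorphism $\alpha$ of $N$. The differential $A$ of $\alpha$ has an integer characteristic polynomial, and $|\det A|=d$.

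The manifold $M^n$ is aspherical, so it is homotopy equivalent to $X=\Gamma\backslash N$. In particular $\dim X=n$. Under this equivalence $f$ corresponds to the map $E$ induced by $\alpha$. Nomizu's theorem \cite{No} identifies the real cohomology of $X$ with that of the Lie algebra of $N$, and gives
\[
L(f^k)=L(E^k)=\det(I-A^k).
\]
By \eqref{count} and Lemma~\ref{lem3.3} with $\ell_k=1$, the map $E$ is expanding. Lemma~\ref{lem3.2}, with $q$ the identity, provides a semiconjugacy $h\colon M^n\to X$. It is a homotopy equivalence, since it induces an isomorphism of fundamental groups.

By homotopy type invariance \cite[Chapter~I]{Jiang}, $h$ induces an index-preserving bijection between the essential Nielsen classes of $f^k$ and those of $E^k$. Each fixed point of $E^k$ forms a class by itself, with index $\pm1$. By Lemma~\ref{lem2.1}(c), the index of a class of $f^k$ is $(-1)^n$ times its cardinality. Hence exactly one fixed point of $f^k$ lies over each fixed point of $E^k$.

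Lemma~\ref{lem2.2} now applies with $c=1$, and shows that $\Lambda$ is homeomorphic to the closed $n$-manifold $X$. By invariance of domain, $\Lambda$ is open in $M^n$. It is also closed, so $\Lambda=M^n$ and $f$ is expanding. \qed

\subsection{Proof of Theorem~\ref{thm2}}

Write the characteristic polynomial of $\phi$ as $P_0P_1$, where $P_0$ collects the irreducible factors with constant term $\pm1$. Put $K=\ker P_0(\phi)$. Then $\phi(K)=K$, and $Q=\Gamma/K$ is free abelian of rank $r=\deg P_1$. The induced endomorphism $A$ of $Q$ has characteristic polynomial $P_1$. So no eigenvalue of $A$ is a unit, and $|\det A|=d$. In particular $r=0$ if and only if $d=1$.

The lift $F$ descends to a diffeomorphism $\bar F$ of $\bar M=K\backslash\widetilde M$. Apply Lemma~\ref{lem3.4} to $V=H_*(\bar M;\Z)$ and $T=\bar F_*$. The preimage of $Q'$ in $\Gamma$ is admissible, and passing to its cover changes neither $\bar M$ nor $P_1$. We may thus assume that $Q$ acts unipotently on the finitely generated group $V$. Define the integers
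\[
\ell_k=\sum_j(-1)^j\tr\bigl(T^k\,|\,H_j(\bar M;\mathbb Q)\bigr).
\]

For $x\in\Fix(f^k)$, choose a lift $\bar x\in\bar M$ and write $\bar F^k(\bar x)=a(x)\bar x$ with $a(x)\in Q$. The class of $a(x)$ in the finite group $G_k=Q/(A^k-I)Q$ does not depend on the lift. Let $\chi$ be a character of $G_k$, and let $\C_\chi$ be the associated local system. The Lefschetz formula with local coefficients \cite{Hu} and Lemma~\ref{lem2.1}(c) give
\begin{equation}\label{twist}
(-1)^n\sum_{x\in\Fix(f^k)}\chi(a(x))=\sum_i(-1)^i\tr\bigl(f^k_*\,|\,H_i(M^n;\C_\chi)\bigr).
\end{equation}
We evaluate the right side with the spectral sequence
\[
H_i\bigl(Q;H_j(\bar M;\C)\otimes\C_\chi\bigr)\ \Longrightarrow\ H_{i+j}(M^n;\C_\chi).
\]
Filter $H_j(\bar M;\C)$ by the powers of the augmentation ideal. This filtration is finite and $T$-invariant, and $Q$ acts trivially on its quotients. If $\chi\ne1$, then $H_*(Q;\C_\chi)=0$, so \eqref{twist} vanishes. If $\chi=1$, then $H_i(Q;\C)=\bigwedge^i(Q\otimes\C)$, and we obtain
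\[
L(f^k)=\ell_k\det(I-A^k).
\]
Since $\#G_k=|\det(I-A^k)|$, Fourier inversion on $G_k$ shows that each class in $G_k$ is represented by exactly $|\ell_k|$ fixed points of $f^k$.

By \eqref{count} and Lemma~\ref{lem3.3}, $A$ is expanding and $(\ell_k)$ is bounded. A bounded integer sequence that satisfies a linear recurrence is eventually periodic. After replacing $f$ by an iterate, we may therefore assume that $|\ell_k|=c\ge1$ for all $k$.

Let $E$ be the map induced by $A$ on the torus $X=(Q\otimes\mathbb R)/Q$, which is a point if $r=0$. Let $h$ be given by Lemma~\ref{lem3.2}. For $x\in\Fix(f^k)$ we have
\[
h(x)=(A^k-I)^{-1}a(x)\pmod Q,
\]
and $(A^k-I)^{-1}$ induces a bijection from $G_k$ onto $\Fix(E^k)$. So Lemma~\ref{lem2.2} applies. It shows that $\Lambda$ is completely invariant and is a finite cover of $\T^r$, hence a finite disjoint union of tori. Projecting back to the original manifold proves (1) and (2).

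For (3), we work with the original map. Suppose that $\dist(y,\Lambda)\le\delta_0$, and let $x\in\Lambda$ be nearest to $y$. By (1), all inverse branches of $f$ on $\bar B(x,\delta_0)$ send $x$ into $\Lambda$, so they are $\theta$-Lipschitz. Thus every preimage of $y$ lies within $\theta\dist(y,\Lambda)$ of $\Lambda$. The continuous function $\varphi=\min\{\delta_0,\dist(\cdot,\Lambda)\}$ therefore satisfies
\[
\varphi\circ f\ge\min\{\delta_0,\theta^{-1}\varphi\}.
\]
Hence every point with $0<\varphi<\delta_0$ is wandering. Since $M^n$ is connected, such points exist unless $\Lambda=M^n$. \qed

\subsection{Local diffeomorphisms of the circle and of surfaces}

\begin{Mthm}\label{thm4}
Let $n\le2$, and let $f$ be nonuniformly expanding on $\Per(f)\ne\varnothing$. Then one of the following holds:
\begin{description}
\item[(1)] $f$ is expanding;
\item[(2)] $f$ is a diffeomorphism of the sphere with exactly two periodic points;
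\item[(3)] $f$ is a diffeomorphism of the projective plane with exactly one periodic point.
\end{description}
\end{Mthm}

\begin{proof}
The circle, the torus and the Klein bottle are covered by Theorem~\ref{thm1}. On any other surface the Euler characteristic is nonzero, so $d=1$. Pass to the orientation cover if necessary, and let $g$ be the genus. Pass also to an iterate that preserves orientation and has a fixed point. Lemma~\ref{lem2.1}(c) gives
\[
1\le\#\Fix(f^k)=2-\sum_{i=1}^{2g}\nu_i^k,
\]
where the $\nu_i$ are the eigenvalues of $f$ on $H_1$. Their product is $1$. Suppose that $g\ge1$, and choose $k\ge1$ with $|\arg\nu_i^k|<\pi/3$ for all $i$. Then $\sum\nu_i^k>\frac12\sum|\nu_i|^k\ge g\ge1$, a contradiction. So $g=0$, and $\#\Fix(f^k)=2$ for all $k$.
\end{proof}

\section{A $\mathrm{C}^1$-class map with linear periodic data}\label{sec5}

We prove Theorem~\ref{thm3}(1). It is enough to treat $n=2$, and then to take the product with the doubling map of $\T^{n-2}$.

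Let $E(x)=2x$ on $\T^2$. Let $\mathcal D$ be the group of orientation preserving $\mathrm{C}^\infty$ diffeomorphisms of $\T^2$. For $\Phi\in\mathcal D$ put
\[
B_\Phi(x)=D_{2x}\Phi\,(D_x\Phi)^{-1}.
\]
The derivative of $\Phi\circ E\circ\Phi^{-1}$ at $\Phi(x)$ is $2B_\Phi(x)$. We measure the effect of changing $\Phi$ by
\[
\Delta(\Phi,\Phi')=\sup_{x\in\T^2}\|B_\Phi(x)^{-1}B_{\Phi'}(x)-I\|.
\]

\subsection{Changing the conjugacy along a periodic orbit}

\begin{lemma}\label{lem5.1}
Let $\Phi\in\mathcal D$, write $H(x)=D_x\Phi$, and let $O$ be a periodic orbit of $E$. Let $\varepsilon>0$, and for $s\in O$ let $U_s\colon[0,1]\to\mathrm{SL}(2,\mathbb R)$ be a smooth path with $U_s(0)=I$. Assume that
\begin{equation}\label{path}
\|H(s)\,U_{2s}(t)\,U_s(t)^{-1}H(s)^{-1}-I\|<\varepsilon
\end{equation}
for all $s\in O$ and $t\in[0,1]$. Let $Z$ be a finite union of periodic orbits other than $O$. Then there is $\Phi'\in\mathcal D$ such that
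\[
\Delta(\Phi,\Phi')<\varepsilon,\qquad D_s\Phi'=H(s)U_s(1)\ \ (s\in O),\qquad\Phi'=\Phi\text{ near }Z.
\]
For any given $\alpha<1$, the maps $\Phi'$ and $\Phi'^{-1}$ can be taken arbitrarily $\mathrm{C}^\alpha$-close to $\Phi$ and $\Phi^{-1}$.
\end{lemma}

\begin{proof}
We first spread the paths over a finite tree of preimages. Fix $N\ge1$ and let $S=E^{-N}(O)$. For $s\in S$, let $j\ge0$ be least with $E^j(s)\in O$, and define
\[
U_s(t)=U_{E^j(s)}\bigl((1-j/N)t\bigr).
\]
For $s\notin S$ put $U_s\equiv I$. For $s\notin O$ we have $U_{2s}(t)U_s(t)^{-1}=I+O(1/N)$, uniformly in $s$ and $t$. Since $H^{\pm1}$ is bounded, we can fix $N$ so that \eqref{path} holds for all $s\in\T^2$. Note that $S\cap Z=\varnothing$.

Let $\beta\colon\mathbb R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. For large $L$ put $t(v)=\beta(L^{-1}\log|v|)$, with $t(0)=1$. Define
\[
\Psi(s+v)=s+U_s(t(v))\,v\qquad(s\in S,\ |v|\le e^{-L}),
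\]
and let $\Psi$ be the identity elsewhere. We have $|v|\,|\nabla t(v)|=O(1/L)$. Hence
\[
D_{s+v}\Psi=U_s(t(v))+O(1/L),\qquad t(2v)=t(v)+O(1/L).
\]
For large $L$, the map $\Psi$ is thus a local diffeomorphism which moves points by $O(e^{-L})$. It has degree one, so it belongs to $\mathcal D$. The Lipschitz constants of $\Psi^{\pm1}$ are bounded independently of $L$.

Put $\Phi'=\Phi\circ\Psi$. By interpolation, $\Phi'^{\pm1}\to\Phi^{\pm1}$ in $\mathrm{C}^\alpha$ as $L\to\infty$. The assertions about $O$ and $Z$ are clear.

It remains to estimate $\Delta$. If $x$ is farther than $e^{-L}$ from the finite set $S'=E^{-1}(S)\supseteq S$, then $\Psi$ is the identity near $x$ and near $2x$. So $B_{\Phi'}(x)=B_\Phi(x)$. If $x=s+v$ with $s\in S'$ and $|v|\le e^{-L}$, then
\[
D_x\Phi'=H(s)U_s(t(v))+o(1),\qquad D_{2x}\Phi'=H(2s)U_{2s}(t(v))+o(1),
\]
uniformly as $L\to\infty$. Therefore
\[
B_\Phi(x)^{-1}B_{\Phi'}(x)=H(s)\,U_{2s}(t(v))\,U_s(t(v))^{-1}H(s)^{-1}+o(1).
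\]
The strict inequality \eqref{path} on the compact set $S'\times[0,1]$ gives $\Delta(\Phi,\Phi')<\varepsilon$ for large $L$.
\end{proof}

\subsection{Passing distortion to a longer orbit}

Let $c>0$. Call a periodic orbit $O$ of $E$, of least period $\tau$, \emph{$c$-distorted} for $\Phi$ if it contains points $a,b$ such that
\[
W=D_b\Phi\,(D_a\Phi)^{-1}\quad\text{satisfies}\quad\min\{\|W\|,\|W^{-1}\|\}>e^{c\tau}.
\]
Necessarily $a\ne b$.

\begin{lemma}\label{lem5.2}
Let $O$, of least period $\tau$, be $c$-distorted for $\Phi$. Let $0<\eta<1$, and suppose that $c'=c-\tau^{-1}\log(2/\eta)$ is positive. Let $Z$ be a finite union of periodic orbits. Then there are $\Phi'\in\mathcal D$ and an orbit $O'$ of arbitrarily large least period such that $O'$ is $c'$-distorted for $\Phi'$, $\Delta(\Phi,\Phi')<2\eta$, and $\Phi'=\Phi$ near $Z$. The last assertion of Lemma~\ref{lem5.1} also holds.
\end{lemma}

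\begin{proof}
Write $H(x)=D_x\Phi$ and $b=E^j(a)$ with $0<j<\tau$. Let $R_\vartheta$ be the rotation by the angle $\vartheta$, and put
\[
P_a(t)=H(a)^{-1}R_{t\eta}H(a),\qquad P_b(t)=H(b)^{-1}R_{-t\eta}H(b).
\]
Let $P=P_b(1)P_a(1)\in\mathrm{SL}(2,\mathbb R)$ and $\kappa=\|W\|\,\|W^{-1}\|>e^{2c\tau}$. The singular value decomposition of $W$ gives
\[
\tr P=\tr(W^{-1}R_{-\eta}WR_\eta)=2\cos^2\eta+(\kappa+\kappa^{-1})\sin^2\eta.
\]
So the common spectral radius $\sigma$ of $P$ and $P^{-1}$ satisfies
\begin{equation}\label{rad}
\sigma\ge\tfrac12\kappa\sin^2\eta>\tfrac14\eta^2e^{2c\tau}=e^{2c'\tau}.
\end{equation}

Next we choose an orbit that winds many times around $O$. Fix a large integer $u$. Let $\tau'$ be a much larger prime, and let $m=\lfloor(\tau'-u)/(2\tau)\rfloor$. The fixed points of $E^{\tau'}$ form a square grid of mesh $(2^{\tau'}-1)^{-1}$. Take one of them, $x_0$, within $2^{1-\tau'}$ of $a$. Since $a\ne0$, we have $x_0\ne0$ for large $\tau'$. So its orbit $O'=\{x_i=E^i(x_0)\}$ has least period $\tau'$, and we may assume that it is not in $Z$. Moreover
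\begin{equation}\label{shadow}
\dist(x_i,E^i(a))\le2^{1-u}\qquad(0\le i\le2m\tau).
\end{equation}

For $0\le i<\tau'$ define paths $Y_i$ by
\[
Y_i=\begin{cases}
P_a&\text{if }i\equiv0\pmod\tau\text{ and }0\le i<m\tau,\\
P_b&\text{if }i\equiv j\pmod\tau\text{ and }0\le i<m\tau,\\
P_b^{-1}&\text{if }i\equiv j\pmod\tau\text{ and }m\tau<i\le2m\tau,\\
P_a^{-1}&\text{if }i\equiv0\pmod\tau\text{ and }m\tau<i\le2m\tau,\\
I&\text{otherwise.}
\end{cases}
\]
Their ordered product is $Y_{\tau'-1}\cdots Y_0=(P_a^{-1}P_b^{-1})^m(P_bP_a)^m=I$. So the formulas $U_{x_0}=I$ and $U_{x_{i+1}}=Y_iU_{x_i}$ define paths consistently around $O'$.

Each matrix $H(E^i(a))Y_i(t)H(E^i(a))^{-1}$ is a rotation by an angle of absolute value at most $\eta$. By \eqref{shadow}, condition \eqref{path} holds on $O'$ with $\varepsilon=2\eta$, provided that $u$ was chosen large enough. This choice does not depend on $\tau'$. Let $\Phi'$ be given by Lemma~\ref{lem5.1}.

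For $a'=x_0$ and $b'=x_{m\tau}$ we have
\[
W'=D_{b'}\Phi'\,(D_{a'}\Phi')^{-1}=H(b')\,P^m\,H(a')^{-1}.
\]
Hence $\|W'^{\pm1}\|\ge C^{-1}\sigma^m$, where $C$ depends only on $\Phi$. Since $\tau'<2m\tau+2\tau+u$, inequality \eqref{rad} gives $\|W'^{\pm1}\|>e^{c'\tau'}$ for large $\tau'$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm3}(1)}

Let $O_1=\{a_1,b_1\}$ be an orbit of period $\tau_1=2$. Choose $\Phi_1\in\mathcal D$ with $D_{a_1}\Phi_1=I$ and $D_{b_1}\Phi_1=\operatorname{diag}(e^{11},e^{-11})$. Then $O_1$ is $c_1$-distorted with $c_1=5$.

Apply Lemma~\ref{lem5.2} repeatedly, with $\eta_k=2^{-k-2}$ and $Z=O_1\cup\dots\cup O_k$ at step $k$. We obtain maps $\Phi_k$ and orbits $O_k$, of least periods $\tau_k\ge2^k$, such that $O_k$ is $c_k$-distorted for $\Phi_k$. The process never stops, because
\[
c_k\ge5-\sum_{i\ge1}2^{-i}(i+3)\log2=5-5\log2>1.
\]
We also arrange that $\Phi_{k+1}^{\pm1}$ is within $2^{-k}$ of $\Phi_k^{\pm1}$ in the $\mathrm{C}^{k/(k+1)}$ norm. Then $\Phi_k$ converges to a homeomorphism $\Phi$, and $\Phi^{\pm1}$ are H\"older with every exponent less than $1$.

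Since $\Delta(\Phi_k,\Phi_{k+1})<2^{-k-1}$, the maps $B_{\Phi_k}$ converge uniformly to a continuous map $B\colon\T^2\to\mathrm{GL}(2,\mathbb R)$. The maps $\Phi_k\circ E\circ\Phi_k^{-1}$ converge uniformly to $f=\Phi\circ E\circ\Phi^{-1}$, and their derivatives converge uniformly to $2B\circ\Phi^{-1}$. Thus $f$ is a $\mathrm{C}^1$ local diffeomorphism with $D_{\Phi(x)}f=2B(x)$.

If $E^\tau(x)=x$, the product $B_{\Phi_k}(E^{\tau-1}(x))\cdots B_{\Phi_k}(x)$ telescopes to $I$. Letting $k\to\infty$ gives $D_{\Phi(x)}f^\tau=2^\tau I$.

On $O_k$ we have $B=B_{\Phi_k}$. Let $a_k$ and $b_k=E^{j_k}(a_k)$, with $0<j_k<\tau_k$, be the points that witness the distortion of $O_k$. Then
\[
\|D_{\Phi(a_k)}f^{j_k}\|_{\co}<2^{j_k}e^{-\tau_k}\le(2/e)^{\tau_k}.
\]
This forces $j_k\to\infty$, and it shows that
\[
\lim_{j\to\infty}\frac1j\log\max_x\|(D_xf^j)^{-1}\|\ge1-\log2>0.
\]
The limit exists by subadditivity. By the variational principle for continuous subadditive sequences \cite{Sch}, it equals the supremum of $-\lambda_{\min}(\mu,f)$ over ergodic measures $\mu$. So some ergodic measure has a negative exponent. \qed

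\section{A smooth skew product with an exposed circle}\label{sec6}

We prove Theorem~\ref{thm3}(2). It is enough to treat $n=3$, and then to take the product with the tripling map of $\T^{n-3}$.

The map will have an invariant circle that attracts inside its own fibre. An orbit can stay near this circle for a long time, but a periodic orbit then has to spend a comparable time in a region of very strong fibre expansion.

\subsection{The map}

Write $S^2=\C\cup\{\infty\}$ and $D=\{|z|\le3\}$. Fix $\omega\in\C$ with $|\omega|=1$ which is not a root of unity. Choose a smooth increasing diffeomorphism $\rho_0$ of $[0,\infty)$ such that
\begin{gather*}
\rho_0(r)=r/2\ \text{ on }[0,\tfrac12],\qquad\rho_0(r)<r\ \text{ on }(0,1),\qquad\rho_0(1)=1,\qquad\rho_0'(1)>1,\\
\rho_0(3)\le3,\qquad\rho_0(r)=2r\ \text{ on }[4,\infty).
\end{gather*}
For a number $\varepsilon\in(0,10^{-3}]$ to be fixed later, let $\rho_1$ be a smooth increasing diffeomorphism of $[0,\infty)$ equal to $\varepsilon r$ on $[0,3]$ and to $2r$ on $[4,\infty)$.

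In $\T^1=\mathbb R/\Z$ consider the intervals
\[
I_0=[-\tfrac1{15},\tfrac1{15}]\subset I_1=[-\tfrac1{12},\tfrac1{12}],\qquad J=[\tfrac16-\tfrac1{60},\tfrac16+\tfrac1{60}].
\]
Take smooth functions $\beta,\psi\colon\T^1\to[0,1]$ such that $\beta=0$ on $I_0$, $\beta=1$ off $I_1$, $\psi=0$ off $J$, and
\[
\psi(\tfrac16)=1,\qquad\psi(\tfrac16+u)\le1-u^2\quad(|u|\le\tfrac1{60}).
\]
Define diffeomorphisms $R_x$ of $S^2$, fixing $0$ and $\infty$, by
\[
R_x(z)=\omega\,\bigl((1-\beta(x))\rho_0(|z|)+\beta(x)\rho_1(|z|)\bigr)\frac z{|z|}.
\]
Let $T_s$ be the flow of a smooth vector field which is supported in the interior of $D$ and equals the constant $1$ on $\{|z|\le2\}$. Put
\[
g_x=T_{\psi(x)}\circ R_x,\qquad f(x,z)=\bigl(3x,\,g_x^{-1}(z)\bigr).
\]
Then $f$ is a $\mathrm{C}^\infty$ local diffeomorphism of $\T^1\times S^2$. We have $g_x(D)\subseteq D$ for all $x$, and $g_x=R_x$ for $x\in I_1$. Moreover,
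\begin{equation}\label{affine}
g_x(z)=\psi(x)+\varepsilon\omega z\qquad(x\notin I_1,\ z\in D).
\end{equation}

\subsection{The periodic orbits}

\begin{lemma}\label{lem6.1}
If $\varepsilon$ is small enough, then $\lambda_{\min}(p,f)\ge\log2$ for every $p\in\Per(f)$.
\end{lemma}

\begin{proof}
Let $(x_i,z_i)_{i\in\Z}$ be an orbit of period $\tau$. Then $x_{i+1}=3x_i$ and $z_i=g_{x_i}(z_{i+1})$. The derivative of $f^\tau$ is block triangular. Its diagonal blocks are $3^\tau$ and the inverse of
\[
G=D_{z_1}g_{x_0}\cdots D_{z_\tau}g_{x_{\tau-1}}.
\]
It suffices to show that $G$ has spectral radius at most $2^{-\tau}$.

If one $z_i$ lies in $D$, then all do. If none does, then $z_i=R_{x_i}(z_{i+1})$ for all $i$. Each step then adds $\arg\omega$ to the argument, so periodicity forces $z_i=\infty$. In the chart $1/z$, the map $G$ is multiplication by $(2\omega)^{-\tau}$.

Suppose now that all $z_i$ lie in $D$. If $x_0=0$, the same reasoning gives $z_i=0$, and $G=(\omega/2)^\tau$. So let $x_0\ne0$. Then the base orbit does not stay in $I_1$. Put $n_i=\|D_{z_{i+1}}g_{x_i}\|$, in the Euclidean norm. By \eqref{affine}, $n_i=\varepsilon$ whenever $x_i\notin I_1$.

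Consider a maximal run $x_s,\dots,x_{t-1}\in I_1$, so that $x_t\notin I_1$. There are two cases.

\emph{Case 1: $x_t\notin J$.} By \eqref{affine}, $|z_t|\le3\varepsilon<1/2$. For $x\in I_1$, the map $g_x$ is linear on $\{|z|\le1/2\}$ with norm at most $1/2$. Hence
\[
n_s\cdots n_{t-1}\le2^{-(t-s)}.
\]

\emph{Case 2: $x_t\in J$.} Then $x_{t-i}=3^{-i}x_t\in I_0$ for $1\le i\le t-s$. So all the maps $g_{x_i}$ of the run equal $R_0$. Let $u=|x_t-1/6|$. It is positive, because $1/6$ is not periodic. Let $m\ge2$ be the largest integer with $3^mu\le1/4$. Since $1/6$ is mapped to the fixed point $1/2$, we have
\[
x_{t+1},\dots,x_{t+m}\in[\tfrac14,\tfrac34].
\]
This interval misses $I_1\cup J$, so \eqref{affine} gives
\begin{equation}\label{small}
|z_{t+1}|\le3\varepsilon^m.
\end{equation}
As $u^2>9^{-m}/144$ and $\varepsilon\le10^{-3}$, it follows that
\[
|z_t|\le1-u^2+3\varepsilon^{m+1}\le1-\frac{9^{-m}}{288}.
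\]
There is $\kappa>1$ with $1-\rho_0(r)\ge\kappa(1-r)$ on $[1/2,1]$. Therefore at most $C_1m$ iterations of $R_0$ bring $z_t$ into $\{|z|\le1/2\}$, where $C_1$ depends only on $\rho_0$. The derivative of $R_0$ is bounded on the unit disc, and has norm $1/2$ on $\{|z|\le1/2\}$. Thus
\[
n_s\cdots n_{t-1}\le C^m\,2^{-(t-s)},
\]
with a constant $C\ge1$ that depends only on $\rho_0$.

Now fix $\varepsilon\le\min\{10^{-3},(2C)^{-1}\}$. In Case 2, the run is followed by a maximal run outside $I_1$ of some length $m'\ge m$. That run contributes the factor $\varepsilon^{m'}\le C^{-m}2^{-m'}$, which cancels $C^m$. In Case 1 there is nothing to cancel. Multiplying over one period gives $\|G\|\le n_0\cdots n_{\tau-1}\le2^{-\tau}$. If the base orbit never meets $I_1$, then $\|G\|=\varepsilon^\tau\le2^{-\tau}$ directly.
\end{proof}

\subsection{Proof of Theorem~\ref{thm3}(2)}

Fix $j\ge1$, and let $x_0$ run through periodic points of the tripling map that tend to $3^{-j}/6$. By Brouwer's theorem, over each of them there is a periodic orbit $(x_i,z_i)$ of $f$ with all $z_i\in D$.

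We have $x_j\to1/6$. So the integer $m$ attached to $x_j$ in Case 2 tends to infinity, and $z_{j+1}\to0$ by \eqref{small}. Then \eqref{affine} gives $z_j\to1$. Eventually $x_0,\dots,x_{j-1}\in I_0$, and hence $z_0=R_0^j(z_j)\to\omega^j$. Therefore
\[
(3^{-j}/6,\ \omega^j)\in\Lambda(f)\qquad\text{for every }j\ge1.
\]
These points accumulate on the whole circle $\{0\}\times\{|z|=1\}$, which is thus contained in $\Lambda(f)$.

On this circle $f$ is the irrational rotation $z\mapsto\omega^{-1}z$. Its derivative multiplies the radial direction of the fibre by $1/\rho_0'(1)$. Lebesgue measure $\mu$ on the circle is ergodic, and
\[
\lambda_{\min}(\mu,f)=-\log\rho_0'(1)<0.
\]
Together with Lemma~\ref{lem6.1}, this proves Theorem~\ref{thm3}(2). \qed

\end{document}
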